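# A one-page proof of the Brandl–Brandt characterization of affine utilitarianism

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brandl and Brandt proved that, on a rich domain of pairwise-comparison preferences over lotteries, every social welfare function satisfying Pareto optimality and independence of irrelevant alternatives is a positively weighted sum of the agents' comparison matrices. We give a short elementary proof. Comparing one alternative with the uniform lottery on three others yields a single functional equation, which gives neutrality, additivity and the treatment of ties at once. We also give short proofs of the version with Pareto indifference only and of the accompanying domain theorem.

## 1. Previous work and what is new

Harsanyi [6] showed that, for expected-utility preferences, Pareto indifference makes social utility an affine function of individual utilities. Fishburn and Gehrlein [5] showed that this fails for Fishburn's skew-symmetric bilinear (SSB) utilities [4]. Brandl and Brandt [2, Theorem 2] recovered the conclusion for pairwise-comparison preferences by adding Arrow's independence axiom. This is their main theorem, and it is Theorem 1 below.

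The simplest proof I know of is theirs, in Appendix C of [2] (all numbering refers to the arXiv version). Related material appears in Brandl's thesis [1]. Their proof has four lemmas and twice uses a theorem of Fishburn and Gehrlein on SSB preferences with nested indifference relations.

**What is new is the proof.** It keeps one idea from [2]: a unanimously dominated alternative provides a unit of measurement. The new ingredient is the equation

$$g_{da}(u+v)=g_{ab}(u)+g_{ac}(v),$$

where $g_{ab}(v)$ is the social margin of $a$ over $b$ when the agents' votes on that pair form the vector $v\in\{-1,0,1\}^n$.

| Task | In [2] | Here |
|---|---|---|
| Margins over a dominated alternative are equal | Lemma 6, using Fishburn–Gehrlein | Two uses of Pareto indifference |
| Margins do not depend on the names of alternatives | Lemma 7, using Fishburn–Gehrlein and two auxiliary profiles | Put $v=0$ in the equation |
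| Different profiles have a common scale | Lemma 8 | The same idea, in Steps 2 and 4 |
| Weights are additive over coalitions | Lemma 9, using a change of variables and a special profile on five alternatives | The equation |
| Ties are handled correctly | Lemma 9, using a second special profile | No separate argument |

Section 3 contains the whole proof, under the original hypotheses. Section 4 gives the two supplements. No result of [2] or [5] is used anywhere.

Reducing an aggregation problem to Cauchy's equation is a classical method, used for example in linear opinion pooling [7]. The passage from one pair of alternatives to all pairs is the familiar contagion step from proofs of Arrow's theorem.

## 2. The theorem

Let $U$ be a finite set of alternatives with $|U|\ge5$, and let there be $n\ge2$ agents. Write $\Delta_X$ for the lotteries supported on $X\subseteq U$, and put $\Delta=\Delta_U$. Alternatives are identified with one-point lotteries.

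A skew-symmetric matrix $A\in\mathbb R^{U\times U}$ defines the *SSB preference*

$$p\succ q\iff A(p,q):=\sum_{x,y}p(x)q(y)A(x,y)>0 .$$

Two matrices define the same preference on $\Delta_X$ exactly when their $X\times X$ submatrices agree up to a positive factor. This standard fact is reproved in Appendix A. In [2], SSB preferences are introduced through three axioms. Appendix B derives the matrix description from those axioms.

We scale each nonzero individual matrix so that its largest entry is $1$. The preference is a *pairwise-comparison (PC) preference* if all entries then lie in $\{-1,0,1\}$.

A set $\mathcal D$ of SSB preferences is a *rich domain* if:

- **(R1)** $\mathcal D$ is closed under permutations of the alternatives.
- **(R2)** $0\in\mathcal D$.
- **(R3)** $A\in\mathcal D$ implies $-A\in\mathcal D$.
- **(R4)** For all $A\in\mathcal D$ and $X\subseteq U$ with $|X|\le4$, there are $B\in\mathcal D$ and $z\in U$ such that $B$ has the same signs as $A$ on $X\times X$, and $B(x,z)>0$ for all $x\in X$.

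By (R1), the alternative $z$ in (R4) can be any prescribed alternative outside $X$. We call the passage from $A$ to $B$ *sinking $z$ below $X$*. By (R3), we can likewise *raise $z$ above $X$*.

A *social welfare function* (SWF) assigns an SSB preference to each profile $R=(A_1,\dots,A_n)\in\mathcal D^n$. Let $F_R$ be any matrix representing that preference. We drop the subscript when the profile is clear. The axioms are:

- **Pareto optimality.** For all $p,q\in\Delta$: if $A_i(p,q)\ge0$ for all $i$, then $F_R(p,q)\ge0$, strictly if some $A_i(p,q)>0$.
- **Independence of irrelevant alternatives (IIA).** For every $X\subseteq U$, the social preference on $\Delta_X$ depends only on the individual preferences on $\Delta_X$.

Pareto optimality implies *Pareto indifference*: if $A_i(p,q)=0$ for all $i$, then $F_R(p,q)=0$.

**Theorem 1** (Brandl and Brandt). *Suppose an SWF on a rich domain of PC preferences satisfies Pareto optimality and IIA. Then there are $w_1,\dots,w_n>0$ such that, for every profile $R$, the matrix $F_R$ is a positive multiple of $\sum_i w_iA_i$.*

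## 3. Proof of Theorem 1

Let $V=\{-1,0,1\}^n$, and write $R(x,y)=(A_1(x,y),\dots,A_n(x,y))\in V$. Say that $z$ is *below* $X$ if $R(x,z)=(1,\dots,1)$ for all $x\in X$. We use three immediate observations.

**(a) Restriction.** By IIA, if two profiles agree on $X$, their social matrices agree on $X$ up to a positive factor. This applies in particular when $|X|\le4$ and every agent sinks some $z\notin X$ below $X$.

**(b) Freedom.** For distinct $a,b,c,d$, the vectors $R(d,a),R(a,b),R(a,c)$ can be prescribed arbitrarily in $V$. For each agent, start with the zero matrix and the set consisting of $a$ and those of $b,c,d$ that are to be tied with $a$. Add the others to this set one at a time, sinking or raising each as required.

**(c) Balance.**

$$R(d,a)=R(a,b)+R(a,c)\quad\Longrightarrow\quad F(d,a)=F(a,b)+F(a,c).$$

This is Pareto indifference between $a$ and $\frac13(b+c+d)$. The alternatives need not be distinct. Taking $c=a$ shows that $R(d,a)=R(a,b)$ implies $F(d,a)=F(a,b)$.

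**Step 1: a unit.** *If $z$ is below $\{a,b\}$, then $F(a,z)=F(b,z)>0$.*

By (a), we may sink a further alternative $y$ below $\{a,b,z\}$. Then (c) gives $F(a,z)=F(z,y)=F(b,z)$. This number is positive by Pareto optimality.

**Step 2: margins in this unit.** Given $a\ne b$ and $v\in V$, take a profile with $R(a,b)=v$ and with some $z$ below $\{a,b\}$. Put

$$g_{ab}(v)=\frac{F(a,b)}{F(a,z)} .$$

For fixed $z$, this does not depend on the profile, by (a) applied to $\{a,b,z\}$. Nor does it depend on $z$: sinking another alternative $y$ below $\{a,b,z\}$ gives $F(a,z)=F(z,y)=F(a,y)$, by (c) and Step 1.

Now take any profile $R$ and any set $X$ of four alternatives. Sinking a fifth alternative below $X$ and applying (a) and Step 1, we obtain $\kappa=\kappa(R,X)>0$ with

$$F_R(x,y)=\kappa\, g_{xy}\big(R(x,y)\big)\qquad\text{for all distinct }x,y\in X. \tag{1}$$

**Step 3: margins are linear.** Let $a,b,c,d$ be distinct, and let $u,v,u+v\in V$. By (b), some profile has $R(a,b)=u$, $R(a,c)=v$ and $R(d,a)=u+v$. Then (c) and (1) give

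$$g_{da}(u+v)=g_{ab}(u)+g_{ac}(v). \tag{2}$$

Pareto indifference gives $g_{ac}(0)=0$. So putting $v=0$ shows that $g_{da}=g_{ab}$ for all distinct $d,a,b$. Hence $g_{ab}=g_{da}=g_{ac}$, and the second index is irrelevant. The identity $g_{da}=g_{ab}$ then shows that the first index is irrelevant too.

Thus all the $g_{ab}$ are one function $g$, and (2) reads $g(u+v)=g(u)+g(v)$. Put $w_i=g(e_i)$, where $e_i$ is the $i$th unit vector. Then $w_i>0$ by Pareto optimality, and $g(-e_i)=-w_i$ by additivity. Adding one coordinate at a time gives

$$g(v)=\sum_i w_iv_i\qquad(v\in V).$$

**Step 4: one factor per profile.** Fix $R$ and put $G=\sum_iw_iA_i$. By (1), $F_R$ is a positive multiple of $G$ on every set of four alternatives. If $G=0$, then $F_R=0$. Otherwise fix $a,b$ with $G(a,b)\neq0$. Every pair $x,y$ lies in a four-element set containing $a$ and $b$, and on every such set the factor is $F_R(a,b)/G(a,b)$. So $F_R$ is a positive multiple of $G$. ∎

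The proof needs less than the theorem assumes. It uses IIA only on sets of at most four alternatives. It uses Pareto indifference only as in (c), and the strict part of Pareto optimality only between two alternatives.

## 4. Two supplements

### Pareto indifference alone

Lemma 9 of [2] states the following variant. It needs extra care because the unit of measurement can vanish, as it does for the weights $(1,-1)$.

**Theorem 2.** *An SWF on a rich domain of PC preferences satisfies Pareto indifference and IIA if and only if there are real $w_1,\dots,w_n$ such that every $F_R$ is a positive multiple of $\sum_iw_iA_i$.*

*Proof.* Weighted sums clearly satisfy Pareto indifference. They satisfy IIA because a PC preference on $\Delta_X$ determines its $X\times X$ submatrix.

For the converse, note that Section 3 used more than Pareto indifference only to obtain $w_i>0$ and the implication

$$R(a,b)=(1,\dots,1)\ \Longrightarrow\ F_R(a,b)>0. \tag{3}$$

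So the conclusion holds whenever (3) does.

By IIA, the sign of $F_R(a,b)$ is a function $s_{ab}$ of $R(a,b)$. By (b) and (c), $s_{da}=s_{ab}$ for distinct $d,a,b$. As in Step 3, all the $s_{ab}$ are therefore one function $s$.

Suppose $s(t)\ne0$ for some $t\in\{-1,1\}^n$. By (R3), the map

$$(A_1,\dots,A_n)\mapsto s(t)\,F_{(t_1A_1,\dots,t_nA_n)}$$

is an SWF. It satisfies Pareto indifference, IIA and (3), so it has weights $w_i$. The original SWF then has weights $s(t)t_iw_i$.

Otherwise $s$ vanishes on $\{-1,1\}^n$. Write any $v\in V$ as $\frac12(t+t')$ with $t,t'\in\{-1,1\}^n$. By (b), choose a profile with $R(a,b)=t$, $R(a,c)=t'$ and $R(d,a)=v$. Every agent is indifferent between $a$ and $\frac14(b+c+2d)$. Hence $2F(d,a)=F(a,b)+F(a,c)=0$, so $s(v)=0$. Thus every $F_R$ is zero, and zero weights work. ∎

### The domain theorem

An SWF is *anonymous* if permuting the agents never changes the social preference. The next result is Theorem 1 of [2]. It is stated there for $|U|\ge4$, but richness already forces $|U|\ge5$. Parts (i) and (ii) below follow the strategy of [2] without the Fishburn–Gehrlein theorem. In part (iii), the argument of Step 1 replaces their case analysis.

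**Theorem 3** (Brandl and Brandt). *If a rich domain admits an anonymous SWF satisfying Pareto optimality and IIA, then it consists of PC preferences.*

*Proof.* (i) *Two opposed agents cancel.* By IIA, the sign of $F(a,b)$ depends only on the signs of the $A_i(a,b)$. Call it $\sigma_{ab}$ when those signs are $(1,-1,0,\dots,0)$. Anonymity gives $\sigma_{ab}=-\sigma_{ba}$.

For distinct $d,a,b$, richness provides $A\in\mathcal D$ with $A(d,a)>0$ and $A(a,b)>0$. Choose $\lambda\in(0,1)$ with $\lambda A(d,a)=(1-\lambda)A(a,b)$. In the profile $(A,-A,0,\dots,0)$, everyone is indifferent between $a$ and $\lambda d+(1-\lambda)b$. Hence $\sigma_{da}=\sigma_{ab}$. As in Step 3, all the $\sigma_{ab}$ are equal, so all are zero.

(ii) *Signs determine ratios.* Let $A,B\in\mathcal D$ have the same signs on $X\times X$. By (i) and Pareto indifference, the social matrix of $(A,-B,0,\dots,0)$ vanishes on $X$. Pareto optimality therefore excludes $A(p,q)>0\ge B(p,q)$ for $p,q\in\Delta_X$. The same holds with $A$ and $B$ exchanged. So $A$ and $B$ agree on $X$ up to a positive factor. In particular, sinking an alternative below $X$ preserves ratios of entries on $X$.

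(iii) *All positive entries are equal.* Suppose $A(x,y)$, $A(y,z)$ and $A(x,z)$ are positive. Negating $A$ and swapping $x$ with $z$ exchanges the first two entries and fixes the third. By (ii), $A(x,y)=A(y,z)$.

Now let $A(a,b)$ and $A(c,d)$ be any positive entries. By (ii), we may sink some $z$ below $\{a,b,c,d\}$. The previous paragraph gives $A(a,b)=A(b,z)$ and $A(c,d)=A(d,z)$. To compare the right-hand sides, we may sink some $y$ below $\{b,d,z\}$, which gives $A(b,z)=A(z,y)=A(d,z)$. ∎

For an anonymous SWF, the weights in Theorem 1 are equal: at a profile with $R(a,b)=e_i-e_j$, swapping agents $i$ and $j$ shows that $w_i-w_j$ and $w_j-w_i$ have the same sign. Conversely, $\sum_iA_i$ satisfies all three axioms on PC domains. This recovers Corollary 1 of [2]: on a rich domain, an SWF satisfies anonymity, Pareto optimality and IIA exactly when the domain is PC and the SWF is given by $\sum_iA_i$.

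## Appendix A. Uniqueness of the matrix

Let skew-symmetric matrices $F,G\in\mathbb R^{X\times X}$ define the same preference on $\Delta_X$. Then $F(p,q)$ and $G(p,q)$ have the same sign for all strictly positive vectors $p,q$.

Putting $p=q+\varepsilon h$ shows that the linear forms $F(\cdot,q)$ and $G(\cdot,q)$ have the same sign at every $h\in\mathbb R^X$. So $F(\cdot,q)=c(q)G(\cdot,q)$ for some $c(q)>0$.

If $G=0$, then $F=0$. Otherwise fix a positive $q$ with $G(\cdot,q)\ne0$. For positive $p$ with $G(p,q)\ne0$, skew-symmetry gives $c(p)=c(q)$. These vectors $p$ span $\mathbb R^X$, so $F=c(q)G$. ∎

## Appendix B. From preference axioms to matrices

This appendix concerns a single preference relation and involves no aggregation. It checks that Section 2 covers the model of [2], by reproving the relevant direction of their Proposition 3. See Pištěk [3] for related representation theorems.

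Let $\succ$ be an asymmetric relation on $\Delta$. Write $p\sim q$ if neither lottery is preferred to the other, and $p\succsim q$ if $q\not\succ p$. Let $H(p)$, $L(p)$ and $I(p)$ be the sets of lotteries better than, worse than and indifferent to $p$. The assumptions of [2] are:

- **Continuity.** $H(p)$ and $L(p)$ are open in $\Delta$.
- **Convexity.** $H(p)$, $L(p)$, $H(p)\cup I(p)$ and $L(p)\cup I(p)$ are convex.
- **Symmetry.** For $\lambda\in(0,1)$: if $q\sim\frac12(p+r)$ and $\lambda p+(1-\lambda)r\sim\frac12(p+q)$, then $\lambda r+(1-\lambda)p\sim\frac12(r+q)$.

In particular, $I(p)$ is closed and convex. We use the following classical theorem.

**Fishburn's representation theorem** [4, Theorem 1]. *Let $\succ$ be an asymmetric relation on a nonempty convex set $P$ of lotteries. Assume Symmetry and, for all $p,q,r\in P$:*

- *(C) If $p\succ q\succ r$, then $q\sim\lambda p+(1-\lambda)r$ for some $\lambda\in(0,1)$.*
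- *(D) Let $s=\lambda q+(1-\lambda)r$ with $\lambda\in(0,1)$. If $p\succ q$ and $p\succsim r$, then $p\succ s$. If $q\succ p$ and $r\succsim p$, then $s\succ p$. If $p\sim q$ and $p\sim r$, then $p\sim s$.*

*Then there is a skew-symmetric $\phi\colon P\times P\to\mathbb R$, affine in each argument, with $p\succ q\iff\phi(p,q)>0$.*

**1. Doubling.** *If $m=\frac12(p+r)$ and $p\sim m$, then $r\sim m$ and $r\sim p$.*

Apply Symmetry with $q=p$ and let $\lambda\to1$ to get $r\sim m$. Then apply it with $q=r$ and let $\lambda\to0$ to get $p\sim r$. Each time, the second premise holds by convexity of indifference sets.

**2. Rays.** *All points of the half-open segment $(p,r]$ compare with $p$ in the same way.*

If one of them is indifferent to $p$, then so is $p+2^{-k}(r-p)$ for large $k$. Repeated doubling gives $r\sim p$, so the whole segment lies in $I(p)$. Otherwise the connected set $(p,r]$ lies in one of the disjoint open sets $H(p)$ and $L(p)$.

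**3. The interior.** Let $P$ be the relative interior of $\Delta$. Condition (C) follows from Continuity, since segments are connected.

For $p\in P$, the set $K=\{h: p+\varepsilon h\in I(p)\text{ for some }\varepsilon>0\}$ is a convex cone. Part 1, applied to the endpoints $p\pm\varepsilon h$ for small $\varepsilon$, gives $K=-K$. So $K$ is a linear subspace, and part 2 gives $I(p)=(p+K)\cap\Delta$. Thus a segment that meets $I(p)$ twice lies in $I(p)$. Together with Convexity, this gives (D).

Fishburn's theorem now provides $\phi$ on $P\times P$, which extends to a skew-symmetric bilinear form on $\mathbb R^U$. By part 2, $\phi$ is also correct for $p\in\Delta$ and $q\in P$, since we can replace $p$ by $\frac12(p+q)\in P$.

**4. The boundary.** Let $p,q\in\Delta$ and $m=\frac12(p+q)$. Fix $o\in P$ and write $x_\varepsilon=(1-\varepsilon)x+\varepsilon o$.

If $p\succ q$, then $p\succ m\succ q$ by part 2. So $p_\varepsilon\succ m\succ q_\varepsilon$ for small $\varepsilon>0$, and

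$$0<\phi(p_\varepsilon-q_\varepsilon,m)=(1-\varepsilon)\phi(p,q).$$

Conversely, let $\phi(p,q)>0$. We have just excluded $q\succ p$, so suppose $p\sim q$. Then $q\sim m$. Also $p_\varepsilon\succ m$ for small $\varepsilon$, because $\phi(p,m)>0$. Convexity of $H(m)\cup I(m)$ gives $\phi(x,m)\ge0$ for all $x\in(q,p_\varepsilon]\subseteq P$. Letting $x\to q$ contradicts $\phi(q,m)=-\frac12\phi(p,q)<0$. Hence $p\succ q$, and $\phi$ represents $\succ$ on all of $\Delta$. ∎
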